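\documentclass{amsart}

\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\Xb}{\mathcal{X}_\beta}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[LSW Model]{A Short Proof of Global Asymptotic Stability for the LSW Model with subcritical initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear pde, coarsening, comparison principle}
\subjclass{35B40, 35F20, 82C26}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conlon and Dabkowski that solutions of the Lifschitz-Slyozov-Wagner (LSW) system with subcritical initial data are asymptotically self-similar, together with its rate of convergence. The method is to trap the reciprocal of the hazard rate between two translates of its equilibrium value. The non-local term displaces both translates equally, so it cancels from the equation for the distance between them. Gronwall's inequality then shows that this distance tends to zero.
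\end{abstract}

\maketitle

\section{Introduction.}
This paper is about the approach to self-similarity in the Lifschitz-Slyozov-Wagner (LSW) model of coarsening \cite{ls,w}. The unknown is the density $c(x,t)\ge 0$ of clusters with volume $x$ at time $t$. For a fixed exponent $0<\al\le 1$ it satisfies
\begin{gather}
\frac{\pa c(x,t)}{\pa t} \ = \ \frac{\pa}{\pa x}\Big(\Big(1-\big(x/L(t)\big)^{\al}\Big)c(x,t)\Big) \ , \quad x>0, \label{A1}\\
\int_0^\infty xc(x,t) \ dx \ = \ 1 \ . \label{B1}
\end{gather}
The classical model has $\al=1/3$, and $\al=1$ gives the model of Carr and Penrose \cite{cp}. Put $w(x,t)=\int_x^\infty c(x',t)\,dx'$, and let $X_t$ be a random variable with pdf $c(\cdot,t)/w(0,t)$. Writing $\langle\cdot\rangle$ for expectation, the constraint (\ref{B1}) gives
\be \label{C1}
w(0,t)=\frac{1}{\langle X_t\rangle} \ , \qquad L(t)^\al=\langle X_t^\al\rangle \ , \qquad \frac{d}{dt}\langle X_t\rangle=\frac{c(0,t)}{w(0,t)^2} \ .
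\ee
For the initial value problem we refer to \cite{laurencot,np2}. As in \cite{cd2}, we work with the global solution given by the method of characteristics. Thus $L(\cdot)$ is positive and continuous, and $w$ is constant along the solutions of
\be \label{D1}
\frac{dx}{dt} \ = \ \left(\frac{x}{L(t)}\right)^\al-1
\ee
until they reach $x=0$.

Conditions on the initial data are expressed through the {\it beta function} of Conlon \cite{c}. For a positive random variable $X$ with pdf $c_X$ it is
\be \label{E1}
\beta_X(x) \ = \ \frac{c_X(x)}{P(X>x)}\,E[X-x \ | \ X>x] \ = \ 1+\frac{d}{dx}E[X-x \ | \ X>x] \ ,
\ee
where $0\le x<\|X\|_\infty$. One calls $X$ {\it subcritical} if $\beta_X(x)$ has a limit $\beta\in(0,1)$ as $x\ra\|X\|_\infty$. Each such $\beta$ belongs to a self-similar solution $X_t=\langle X_t\rangle\Xb$, with $\langle\Xb\rangle=1$. A formula for $\Xb$ is recalled in $\S4$. We shall prove the following:

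\begin{theorem} \label{main}
Let $0<\al\le 1$. Suppose that $X_0$ is bounded, that $\beta_{X_0}$ is continuous on $[0,\|X_0\|_\infty)$, and that $\beta_{X_0}(x)\ra\beta\in(0,1)$ as $x\ra\|X_0\|_\infty$. Then as $t\ra\infty$,
\be \label{F1}
\frac{X_t}{\langle X_t\rangle}\ra\Xb \ \text{ in distribution}, \qquad \frac{d}{dt}\langle X_t\rangle\ra\beta_{\Xb}(0) \ .
\ee
Suppose in addition that for some $\ga\in(0,1]$,
\be \label{G1}
\beta_{X_0}(x) \ = \ \beta+O\big((\|X_0\|_\infty-x)^\ga\big) \quad \text{as } x\ra\|X_0\|_\infty \ .
\ee
Then there are constants $C,\nu>0$ and $t_0\ge 0$ such that, with $\theta(t)=C/(1+t^\nu)$,
\begin{align}
\left|\frac{d}{dt}\langle X_t\rangle-\beta_{\Xb}(0)\right| \ &\le \ \theta(t) \ , && t\ge 0, \label{H1}\\
P\left(\frac{X_t}{\langle X_t\rangle}>x\right) \ &\ge \ P\big(\Xb>x[1+\theta(t)]\big) \ , && x\ge 0, \ t\ge 0, \label{I1}\\
P\left(\frac{X_t}{\langle X_t\rangle}>x\right) \ &\le \ P\left(\Xb>\frac{x}{1+\theta(t)}\right) \ , && x\ge 0, \ t\ge t_0. \label{J1}
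\end{align}
One can take $t_0=0$ if and only if $\beta_{X_0}$ has no zero.
\end{theorem}

This is Theorem 1.1 of Conlon and Dabkowski \cite{cd2}, with one improvement and one correction. The improvement is that (\ref{I1}), (\ref{J1}) hold for all $x\ge0$ with a single constant. In \cite{cd2} they are stated for $x\le(1-\delta)\|\Xb\|_\infty$, with a constant depending on $\delta$. The correction is the time $t_0$. In \cite{cd2} the bound (\ref{J1}) is asserted for all $t\ge 0$, but if $\beta_{X_0}$ has a zero then it fails at some finite time for all small $x>0$. An admissible example is $c(x,0)=3x$ on $[0,1]$, for which $\beta_{X_0}(x)=2x(2+x)/[3(1+x)^2]$.

Several results preceded \cite{cd2}. The case $\al=1$ goes back to \cite{cp}. For $\al=1/3$, Niethammer and Pego \cite{np1} showed that convergence to a subcritical profile requires the data to be regularly varying at the end of their support. Niethammer and Vel\'azquez \cite{nv} proved convergence when $\beta$ is small, and for every $\beta<1$ when the data are close to self-similar. Conlon and Niethammer \cite{cn} obtained a global result in a time averaged sense. The proof in \cite{cd2} builds on \cite{cd1}. It converts the problem to a differential delay equation, establishes monotonicity properties of that equation by solving optimal control problems, and analyzes the linearization with Volterra integral equations.

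Our proof needs only scalar differential inequalities, and it uses no result from these papers. In suitable variables $z,s\ge 0$ the characteristics satisfy $dz/ds=-\rho(s)-H(z)$, where $H$ is explicit and $\rho$ is the non-local term. The reciprocal $m(z,s)$ of the hazard rate satisfies $d\log m/ds=-H'(z)$ along them. The equilibrium is
\be \label{K1}
\rho \ = \ b \ , \qquad m_*(z) \ = \ b+H(z) \ , \qquad \text{where } b=\frac{1-\beta}{\beta} \ .
\ee
If $da/ds=\rho-be^a$, then the translate $m_*(z+a(s))$ is a subsolution while $a\ge 0$ and a supersolution while $a\le 0$. We trap $m$ between two such translates. The constraint (\ref{B1}) prevents the two shifts from changing sign, and $\rho$ drops out of the equation for their difference. We set up the variables in $\S2$, carry out this argument in $\S3$, and deduce Theorem \ref{main} in $\S4$.

The change of variables is not new. The scaling by the maximal volume is from \cite{np1}, and $e^z$ is a multiple of the coordinate introduced in $\S6$ of \cite{cn}. Log-convexity of $H$, which we prove in Lemma \ref{lemH}, is one of the structural conditions verified in $\S8$ of \cite{cd2}, and a related concavity condition is used in \cite{nv}. That a maximum principle underlies global stability is the insight of \cite{cd1,cd2}, where it is applied to the history of $\int(\rho-b)\,ds$. Trapping a solution between translates of a profile is familiar from the theory of travelling fronts \cite{fm}. Our contribution is the pair of barriers in Lemma \ref{lembar}, which replaces the delay equation and the control problems.

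\section{Transformation of the LSW Model}
From now on $X_0$ satisfies the first hypothesis of Theorem \ref{main}. The maximal volume $\Ga(t)=\|X_t\|_\infty$ solves (\ref{D1}), and $L(t)<\Ga(t)$ because $X_t$ has a density. Hence $d\Ga/dt=1/\kappa$, where $\kappa=[(\Ga/L)^\al-1]^{-1}$ is positive and continuous. We set
\be \label{A2}
s=\log\frac{\Ga(t)}{\Ga(0)}\in[0,s_\infty) \ , \qquad y=\frac{x}{\Ga(t)} \ , \qquad Y_s=\frac{X_t}{\Ga(t)} \ .
\ee
Then $dt=\kappa\Ga\,ds$, and (\ref{C1}), (\ref{D1}) give
\be \label{B2}
\langle Y_s^\al\rangle=\frac{\kappa}{1+\kappa} \ , \qquad \frac{dy}{ds}=-V_\kappa(y) \ , \qquad V_\kappa(y)=\kappa-(1+\kappa)y^\al+y \ .
\ee
Next we define
\be \label{C2}
z=\int_0^y\frac{\al\,dy'}{1-y'^\al} \ , \qquad H(z)=1-\frac{\al(1-y)}{1-y^\al} \ , \qquad \rho(s)=\al(1+\kappa)-1 \ .
\ee
The variables $y$ and $z$ will always be related in this way. Since $\al(1-y)\le 1-y^\al\le 1-y$, the map $y\ra z$ takes $[0,1)$ onto $[0,\infty)$, and
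\be \label{D2}
y\le z/\al \ , \qquad 1-y\le e^{-z} \ , \qquad 0\le H(z)\le H(0)=1-\al \ .
\ee
From (\ref{B2}), (\ref{C2}) we have
\be \label{E2}
V_\kappa(y) \ = \ \frac{1-y^\al}{\al}\,[\rho+H(z)] \ , \qquad \frac{dz}{ds} \ = \ -\rho(s)-H(z) \ .
\ee

\begin{lem} \label{lemH}
The function $H$ is non-increasing and convex, and
\be \label{F2}
H(z)\le e^{-z} \ , \qquad H(z)-H(z+a)\le (a/\al)^\al \qquad \text{for } z,a\ge 0 \ .
\ee
If $z>0$ and $a\ge 0$, then
\be \label{G2}
\frac{|H'(z+a)|}{b+H(z+a)} \ \le \ \frac{|H'(z)|}{be^a+H(z)} \ .
\ee
If $-z<a\le 0$, the reverse inequality holds.
\end{lem}
\begin{proof}
For $\al=1$ we have $H\equiv 0$, so let $\al<1$. Then $H(z)=D(y)/(1-y^\al)$ and $-H'(z)=Q(y)/(1-y^\al)$, where
\[
D(y)=1-y^\al-\al(1-y) \ , \qquad Q(y)=\al y^{\al-1}(1-y)-(1-y^\al) \ .
\]
Both functions vanish at $y=1$, and for $0<y<1$,
\[
-Q'(y)=\al(1-\al)y^{\al-2}(1-y)>0 \ , \qquad \frac{D'(y)}{Q'(y)}=\frac{1}{1/y-1}\int_1^{1/y}v^{\al-2}\,dv \ .
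\]
The last expression is the mean of the decreasing function $v^{\al-2}$ over $[1,1/y]$, so it lies in $(0,1]$ and increases with $y$. The ratio $D(y)/Q(y)$ is the average of $D'/Q'$ over $(y,1)$ with weight $-Q'$, so it has the same two properties. Therefore $H>0$, and $\la=-H'/H$ is a decreasing function of $z$ with $\la\ge 1$.

It follows that $H(z+a)\le e^{-a}H(z)$ for $a\ge 0$, and that $|H'|=\la H$ decreases. Now (\ref{G2}) can be written as
\[
\frac{\la(z+a)}{1+b/H(z+a)} \ \le \ \frac{\la(z)}{1+be^a/H(z)} \ .
\]
This holds for $a\ge 0$ by comparing numerators and denominators, and for $a\le 0$ both comparisons are reversed. Finally, by convexity it suffices to prove the second bound of (\ref{F2}) at $z=0$. With $y$ corresponding to $a$, we have
\[
H(0)-H(a) \ = \ \frac{\al y^\al(1-y^{1-\al})}{1-y^\al} \ \le \ y^\al \ \le \ (a/\al)^\al \ . \qedhere
\]
\end{proof}

Let $f_s$ be the pdf of $Y_s$. The hazard rate in the variable $z$, and its reciprocal, are
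\be \label{H2}
n(z,s) \ = \ -\frac{\pa}{\pa z}\log P(Y_s>y) \ = \ \frac{(1-y^\al)f_s(y)}{\al P(Y_s>y)} \ , \qquad m=\frac{1}{n}\in(0,\infty] \ .
\ee
By (\ref{E1}) we have $E[Y_0-y \ | \ Y_0>y]=\int_y^1[1-\beta_{Y_0}(y')]\,dy'$, whence
\[
n(z,0) \ = \ \frac{(1-y^\al)\beta_{Y_0}(y)}{\al\int_y^1[1-\beta_{Y_0}(y')]\,dy'} \ , \qquad \beta_{Y_0}(y)=\beta_{X_0}(\Ga(0)y) \ .
\]
Thus $n(\cdot,0)$ is continuous, and using (\ref{D2}) we see that as $z\ra\infty$,
\be \label{I2}
n(z,0)\ra 1/b \ , \qquad \text{with error } O(e^{-\ga z}) \text{ if (\ref{G1}) holds.}
\ee
In particular $K=\sup n(\cdot,0)$ is finite.

At $z=0$ the speed in (\ref{E2}) is $\rho+H(0)=\al\kappa>0$, so characteristics leave the half line there and never enter it. Every point $(z,s)$ with $z\ge 0$ is therefore the endpoint of a characteristic $z(s'), \ 0\le s'\le s$. Since $H$ is non-increasing, this characteristic is unique and depends continuously on its endpoint. Now $\log w$ is constant along characteristics, and $\pa z(0)/\pa z=\exp\int_0^sH'(z(s'))\,ds'$. Hence
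\be \label{J2}
n(z,s) \ = \ n(z(0),0)\exp\left[-\int_0^s|H'(z(s'))|\,ds'\right] \ \le \ K \ .
\ee
The integral is finite and continuous in $(z,s)$ up to $z=0$, because $|H'|$ is integrable and the speed does not vanish near $z=0$. So $n$ is continuous.

The next lemma contains what we need from the conservation law.

\begin{lem} \label{lemC}
(a) For every $s$ there is a point $\zeta\ge 0$ such that
\be \label{K2}
\rho(s)-b \ = \ m(\zeta,s)-m_*(\zeta) \ .
\ee
(b) One has $s_\infty=\infty$ and $1/(K+1)\le\langle Y_s\rangle\le 1$. Every characteristic which survives until time $s$ satisfies
\be \label{L2}
z(0) \ \ge \ [s-\log(K+1)]/K \ .
\ee
\end{lem}
\begin{proof}
By (\ref{B2}) we have $\langle V_\kappa(Y_s)\rangle=\langle Y_s\rangle$. In view of (\ref{E2}), (\ref{H2}) this reads
\[
\int_0^1\big\{[\rho(s)+H(z)]\,n(z,s)-1\big\}\,P(Y_s>y)\,dy \ = \ 0 \ .
\]
The continuous function in braces must vanish somewhere, which proves (a).

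From (\ref{D2}), (\ref{J2}) we get $P(Y_s>y)\ge e^{-Kz}\ge(1-y)^K$, and the bounds on $\langle Y_s\rangle$ follow. Let $Z$ be the starting point of the characteristic ending at $(0,s)$, and let $y_Z$ be the corresponding value of $y$. By (\ref{C1}),
\be \label{M2}
e^{-KZ} \ \le \ P(Y_0>y_Z) \ = \ \frac{w(0,t)}{w(0,0)} \ = \ e^{-s}\,\frac{\langle Y_0\rangle}{\langle Y_s\rangle} \ .
\ee
The right side is at most $(K+1)e^{-s}$, which gives (\ref{L2}). It is also at least $e^{-s}/(K+1)$, so $Z$ is bounded when $s$ is bounded. But $Z\ge\int_0^s\rho\ge\al\int_0^s\kappa-s$, while $t\le\Ga(0)e^s\int_0^s\kappa$. Hence $t$ is bounded when $s$ is bounded, and so $s_\infty=\infty$.
\end{proof}

\section{Global Asymptotic Stability}
To treat both parts of Theorem \ref{main} at once, we call a function of $s$ {\it small} if it tends to $0$ as $s\ra\infty$ and, in case (\ref{G1}) holds, is also $O(e^{-\nu s})$ for some $\nu>0$. Note that $b\le m_*\le b+1$.

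By (\ref{F2}), (\ref{I2}), (\ref{L2}) there exist $s_0>0$ and a small continuous function $\ve:[0,\infty)\ra(0,\infty)$ such that every characteristic surviving until a time $s\ge s_0$ satisfies
\be \label{A3}
1-\ve(s) \ \le \ \frac{m(z(0),0)}{m_*(z(0))} \ \le \ 1+\ve(s) \ .
\ee
After enlarging $\ve$ on a bounded interval, we may assume that $|\rho-b|\le\ve$ on $[0,s_0]$. We put $\eta=(b+2)\ve$, and define two shifts $a_+,a_-$ by
\be \label{B3}
\frac{da_\pm}{ds} \ = \ \rho(s)-be^{a_\pm}\pm\eta(s) \ , \qquad a_\pm(0)=\pm1 \ .
\ee
They exist for all $s\ge 0$, since $u=e^{-a_\pm}$ solves the linear equation $u'=b-(\rho\pm\eta)u$, which preserves positivity.

\begin{lem} \label{lembar}
One has $a_-(s)<0<a_+(s)$ for all $s\ge 0$, and $a_+-a_-$ is small. For $s\ge s_0$,
\begin{align}
m(z,s) \ &\ge \ [1-\ve(s)]\,m_*(z+a_+(s)) \ , && z\ge 0, \label{C3}\\
m(z,s) \ &\le \ [1+\ve(s)]\,m_*(z+a_-(s)) \ , && z\ge -a_-(s). \label{D3}
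\end{align}
\end{lem}
\begin{proof}
We first show that (\ref{C3}), (\ref{D3}) hold at a time $s\ge s_0$ provided $a_-<0<a_+$ on $[0,s)$. Consider the characteristic ending at $(z,s)$. Along it $m$ is finite by (\ref{A3}), and (\ref{E2}), (\ref{J2}), (\ref{B3}) give
\be \label{E3}
\frac{d}{ds}\log m \ = \ |H'(z)| \ , \qquad \frac{d}{ds}(z+a_\pm) \ = \ -[be^{a_\pm}+H(z)\mp\eta] \ .
\ee
In particular $z+a_-$ decreases. So if it is non-negative at the endpoint, as in (\ref{D3}), then it is positive at all earlier times. From (\ref{E3}) we have
\[
\frac{d}{ds}\log m_*(z+a_\pm) \ = \ \frac{|H'(z+a_\pm)|}{b+H(z+a_\pm)}\,[be^{a_\pm}+H(z)\mp\eta] \ .
\]
By Lemma \ref{lemH} the right side is at most $|H'(z)|$ for the upper sign, and at least $|H'(z)|$ for the lower sign. Hence $m/m_*(z+a_+)$ is non-decreasing along the characteristic, and $m/m_*(z+a_-)$ is non-increasing. Since $m_*$ is non-increasing, (\ref{A3}) shows that at time $0$ the first ratio is at least $1-\ve(s)$ and the second is at most $1+\ve(s)$. This proves (\ref{C3}), (\ref{D3}).

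Next suppose there is a first time $s$ at which one of the shifts vanishes. If $a_+(s)=0$ we claim that
\[
\rho(s)-b \ \ge \ -(b+1)\ve(s) \ .
\]
For $s<s_0$ this holds by the choice of $\ve$. For $s\ge s_0$ the bound (\ref{C3}) reads $m\ge(1-\ve)m_*$, and the claim follows from (\ref{K2}). Now (\ref{B3}) gives $a_+'(s)\ge\ve(s)>0$, which is impossible at a first zero of $a_+$. If $a_-(s)=0$, then in the same way (\ref{D3}) gives $\rho(s)-b\le(b+1)\ve(s)$. Hence $a_-'(s)<0$, which is again impossible. So the shifts keep their signs, and (\ref{C3}), (\ref{D3}) hold for all $s\ge s_0$.

Finally we subtract the two equations (\ref{B3}), whereupon $\rho$ cancels. The positive function $\omega=e^{a_+-a_-}-1$ satisfies
\be \label{F3}
\frac{d\omega}{ds} \ = \ 2\eta(1+\omega)-be^{a_+}\omega \ \le \ 2\eta-(b-2\eta)\omega \ .
\ee
Since $\eta$ is small, Gronwall's inequality shows that $\omega$ is small, and hence so is $a_+-a_-$.
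\end{proof}

\begin{rem}
Equality holds in (\ref{G2}) when $H$ is a multiple of $e^{-z}$. This is the quadratic model of \cite{cn}, and (\ref{B3}) with $\eta=0$ is a form of its reduced dynamics. Thus Lemma \ref{lembar} says that log-convexity of $H$ makes the quadratic dynamics a barrier on both sides.
\end{rem}

The bound (\ref{D3}) omits a thin layer near $z=0$, which is crossed too quickly to matter.

\begin{proposition} \label{prop}
The function $d(s)=\sup_{z\ge 0}|m(z,s)-m_*(z)|$ is small, and $|\rho(s)-b|\le d(s)$.
\end{proposition}
\begin{proof}
The second statement is (\ref{K2}). For the first, observe that
\[
r \ = \ r(s) \ = \ \sup_{s'\ge s-1}\,[\ve(s')+a_+(s')-a_-(s')]
\]
is small. Let $s$ be large, and let $C$ denote constants depending only on $\al,b$. Lemma \ref{lembar} and (\ref{F2}) show that for $s-1\le s'\le s$,
\be \label{G3}
m(z,s')\ge m_*(z)-Cr^\al \ \text{ if } z\ge 0, \qquad m(z,s')\le m_*(z)+Cr^\al \ \text{ if } z\ge r.
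\ee
It remains to bound $m(z,s)$ from above when $0\le z<r$. By (\ref{K2}) and the first inequality of (\ref{G3}), we have $\rho\ge b/2$ on $[s-1,s]$. Since $r<b/2$, the characteristic ending at $(z,s)$ passes through the point $r$ at some time $s'\in[s-1,s]$, and afterwards it has speed at least $b/2$. We conclude from (\ref{F2}), (\ref{J2}), (\ref{G3}) that
\[
m(z,s) \ \le \ m(r,s')\exp\left[\frac{2}{b}\{H(z)-H(r)\}\right] \ \le \ m_*(z)+Cr^\al \ .
\]
Hence $d(s)\le Cr(s)^\al$ for large $s$.
\end{proof}

\section{Asymptotic Stability for the LSW Model}
We first recall the self-similar solution (see $\S4$ of \cite{np1} for $\al=1/3$). Let $\kappa_*=1/(\al\beta)-1$, which is the value of $\kappa$ corresponding to $\rho=b$, and write $V=V_{\kappa_*}$. Then $\Xb=Y_*/\langle Y_*\rangle$, where
\be \label{A4}
P(Y_*>y) \ = \ e^{-\La(y)} \ , \qquad \La(y) \ = \ \int_0^y\frac{dy'}{V(y')} \ = \ \int_0^z\frac{dz'}{m_*(z')} \ ,
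\ee
and $\La=\infty$ on $[1,\infty)$. Indeed $e^{-s-\La(y)}$ is constant along the solutions of $dy/ds=-V(y)$. We also have $\langle V(Y_*)\rangle=\langle Y_*\rangle$, which is the constraint in (\ref{B2}). By l'H\^opital's rule, $\beta_{Y_*}(y)\ra1/[1-V'(1)]=\beta$ as $y\ra1$. From (\ref{C1}), (\ref{E1}), (\ref{H2}) we obtain
\be \label{B4}
\frac{d}{dt}\langle X_t\rangle \ = \ \frac{\al\langle Y_s\rangle}{m(0,s)} \ , \qquad \beta_{\Xb}(0) \ = \ \frac{\al\langle Y_*\rangle}{m_*(0)} \ .
\ee

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{E2}) the function $V=(1-y^\al)m_*/\al$ is decreasing, so $\La$ is convex. As $\La(0)=0$, it follows that $k\La(y)\le\La(ky)$ and $\La(y/k)\le\La(y)/k$ for $k\ge 1$. Integrating (\ref{H2}), we conclude that for $k\ge1$,
\begin{align}
m(\cdot,s)\ge m_*/k \quad &\text{implies} \quad P(Y_s>y)\ge P(Y_*>ky) \ \text{ for all } y\ge0, \label{C4}\\
m(\cdot,s)\le km_* \quad &\text{implies} \quad P(Y_s>y)\le P(Y_*>y/k) \ \text{ for all } y\ge0. \label{D4}
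\end{align}
By Proposition \ref{prop}, both hypotheses hold for large $s$ with $k=1+2d(s)/b$. Integration in $y$ then gives $k^{-1}\le\langle Y_s\rangle/\langle Y_*\rangle\le k$. Since $X_t/\langle X_t\rangle=Y_s/\langle Y_s\rangle$, we deduce from (\ref{B4})--(\ref{D4}) that
\begin{gather*}
P(\Xb>k^2x) \ \le \ P\left(\frac{X_t}{\langle X_t\rangle}>x\right) \ \le \ P(\Xb>x/k^2) \ , \qquad x\ge 0, \\
k^{-2}\beta_{\Xb}(0) \ \le \ \frac{d}{dt}\langle X_t\rangle \ \le \ k^2\beta_{\Xb}(0) \ .
\end{gather*}
As $t\ra\infty$ we have $s\ra\infty$ and $k\ra1$, which proves (\ref{F1}). Proposition \ref{prop} also shows that $d\Ga/dt=1/\kappa\ra1/\kappa_*$, so $e^s$ grows linearly in $t$. Under (\ref{G1}) we therefore have $k^2-1=O(e^{-\nu s})=O(t^{-\nu})$. This proves (\ref{H1})--(\ref{J1}) for $t\ge t_0$, with $t_0$ sufficiently large.

On the interval $0\le t\le t_0$ we are free to enlarge $C$, so it suffices to prove the inequalities with $\theta(t)$ replaced by some constant. By (\ref{J2}) we always have $m\ge 1/K$, and by Lemma \ref{lemC} we have $1/(K+1)\le\langle Y_s\rangle\le 1$. Hence (\ref{H1}) follows from (\ref{B4}), and (\ref{I1}) follows from (\ref{C4}) with $k=K(b+1)$.

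If $\beta_{X_0}$ has no zero, then $m(\cdot,0)$ is bounded. The integral in (\ref{J2}) is largest at $z=0$, since $|H'|$ is non-increasing, and there it is continuous in $s$. So $m$ is bounded for $t\le t_0$, and (\ref{D4}) yields (\ref{J1}) on this interval as well.

Suppose on the other hand that $\beta_{X_0}$ vanishes at some point. By (\ref{L2}) the characteristic starting there reaches the origin at a finite time $t$, and then $c(0,t)=0$ by (\ref{J2}). At this time $P(X_t/\langle X_t\rangle\le x)=o(x)$ as $x\ra0$, whereas $\Xb$ has positive density at $0$. Thus (\ref{J1}) fails at time $t$ for all small $x>0$, whatever the value of $C$.
\end{proof}

\begin{rem}
The function $\La(y+\cdot)-\La(y)$ is convex and vanishes at $0$. Hence (\ref{C4}), (\ref{D4}) apply equally to the variables $Y_s-y$ and $Y_*-y$, conditioned to be positive. By (\ref{E1}) this gives $k^{-2}\le\beta_{Y_s}(y)/\beta_{Y_*}(y)\le k^2$ for $0\le y<1$ and large $s$. For the LSW coefficients we thus also recover the uniform convergence of the beta function in Theorem 8.1 of \cite{cd2}.
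\end{rem}

\end{document}
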